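\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\diag}{diag}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}\def\CP{\mathbb{CP}}
\def\B{\mathcal B}\def\g{\mathfrak g}\def\s{\mathfrak s}
\def\U{\mathrm U}\def\SU{\mathrm{SU}}\def\SO{\mathrm{SO}}\def\Sp{\mathrm{Sp}}
\def\PSO{\mathrm{PSO}}\def\PSp{\mathrm{PSp}}\def\Ss{\mathrm{Ss}}
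\def\Spin{\mathrm{Spin}}\def\Spinc{\mathrm{Spin^c}}
\def\an#1{\langle #1\rangle}
\def\pd{\partial}\def\le{\leqslant}\def\ge{\geqslant}

\title{Orientations of gauge-theoretic moduli spaces\\ for arbitrary elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a real elliptic operator on a compact $n$-manifold $X$, and $\B_P$ the stack of connections on a principal $G$-bundle $P\to X$. Twisting $D$ by $\Ad(P)$ defines an orientation bundle $O_P\to\B_P$. Joyce, Tanaka and Upmeier asked when $O_P$ is trivial and how to trivialize it, and gave answers for several operators from gauge theory.

We determine $O_P$ for all $D$, $G$ and $P$ when $n\le 5$, and when $n=6$ and $X$ is orientable. If $G$ is connected it is always trivial, and one choice from a finite set gives normalized orientations for all such $G,P$ at once. This range is optimal.

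For compact connected $G$ we show that the least dimension in which orientability can fail is $6$, $7$ or $8$, unless $G\cong\SU(2)^k\times\U(1)^l$, when it never fails. We compute this dimension for every compact simple group. As applications, we remove the $\Spinc$-structure from the orientation of Kapustin--Witten moduli spaces, and orient Haydys--Witten moduli spaces for every Lie group.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

Our setting is that of Joyce, Tanaka and Upmeier \cite[\S1]{JTU}.

\begin{dfn}
Let $X$ be a compact connected $n$-manifold without boundary, with a base point $x$, and $D:\Gamma^\infty(E_0)\to\Gamma^\infty(E_1)$ a real elliptic differential operator of any order. For a real vector bundle $V\to X$ with connection, write $D_V$ for the twisted operator, $\det D_V$ for its determinant line, and
\[
i(V)=\ind D_V-\rk V\cdot\ind D.
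\]
Write $\Or(W)$ for the $\Z_2$-torsor of orientations of a real vector space $W$.

If $G$ is a Lie group with Lie algebra $\g$, and $P\to X$ a principal $G$-bundle, let $\B_P$ be the stack of connections on $P$ modulo gauge. The torsors $\Or(\det D_{\Ad(P)})$ form the {\it orientation bundle\/} $O_P\to\B_P$. An {\it orientation\/} of $\B_P$ is a trivialization of $O_P$. For connected $G$, a {\it normalized orientation}, or {\it n-orientation}, is a trivialization of $O_P\otimes\Or(\det D)^{\otimes\dim G}\otimes\Or(\g)^{\otimes\ind D}$. It becomes an orientation once $\det D$ and $\g$ are oriented.
\end{dfn}

\begin{prob}[{\cite[Prob.~1.3]{JTU}}]
\label{prob}
For which $X,D,G,P$ is $\B_P$ orientable? When it is, what data on $X$ single out an orientation, compatibly for different $G$ and $P$?
\end{prob}

In \cite{JTU} this is studied one operator at a time. Our first theorem treats all operators and all Lie groups together.

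\begin{thm}
\label{thmA}
Suppose $n\le 5$, or $n=6$ and $X$ is orientable. Then for every $D$, $G$ and $P$ there is an isomorphism of principal $\Z_2$-bundles on $\B_P$
\begin{equation}
O_P\cong\Or(\det D)^{\otimes\dim G}\otimes\Or(\Ad(P)_x)^{\otimes\ind D}.
\label{eqA}
\end{equation}
Hence $\B_P$ is orientable if and only if $\ind D$ is even or every gauge transformation of $P$ preserves the orientation of $\Ad(P)_x$. In particular, $\B_P$ is orientable whenever $G$ is connected.

The isomorphisms \eqref{eqA} for all $G,P$ are fixed, compatibly with products, by one {\bf coherent orientation} of $(X,D)$, as in Definition \ref{dfncoh}. Coherent orientations exist, and form a torsor for the finite group $\Hom(\widetilde{KO}(X),\Z_2)$.
\end{thm}

The theorem fails for $G=\SO(3)$ on a non-orientable 6-manifold (Example \ref{exquad}) and on a spin 7-manifold (Example \ref{ex7}). Theorem \ref{thmmon}(a) gives the obstruction on any 6-manifold. Next we show that often no choice is needed.

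\begin{thm}
\label{thmB}
Let $G$ be any connected Lie group.

\noindent{\bf(a)} If $n\le5$ and $w_2(\Ad(P))=0$ then $\B_P$ has a canonical n-orientation, depending on no choices. For general $P$, any two of the coherent orientations of Definition \ref{dfncon} give n-orientations differing by $(-1)^{\an{w_2(\Ad(P)),h}}$, for some $h\in H_2(X,\Z_2)$ independent of $G$ and $P$.

\noindent{\bf(b)} If $n\le 3$, or $n=4$ and $X$ is non-orientable, then every $\B_P$ has a canonical n-orientation, depending on no choices.

\noindent{\bf(c)} If $X$ is an oriented $4$-manifold, there is $\kappa\in\Z$ with $i(V)=2\kappa\int_Xp_1(V)$ for all $V$. A $\Spinc$-structure $\s$ determines n-orientations $\omega_\s$ of all $\B_P$, and for each complex line bundle $L\to X$ we have
\begin{equation}
\omega_{\s\otimes L}=(-1)^{\kappa\int_Xc_1(L)\,w_2(\Ad(P))}\cdot\omega_\s.
\label{eqB}
\end{equation}
So no choice is needed if $\kappa$ is even.
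\end{thm}

Outside the range of Theorem \ref{thmA} the answer depends on the group.

\begin{dfn}
For a compact connected Lie group $G$, let $N(G)$ be the least $n$ such that $\B_P$ is non-orientable for some $n$-manifold $X$, operator $D$ and $G$-bundle $P$. Set $N(G)=\infty$ if there is no such $n$.
\end{dfn}

\begin{thm}
\label{thmC}
Let $G,H$ be compact connected Lie groups.

\noindent{\bf(a)} If $G\cong\SU(2)^k\times\U(1)^l$ then $N(G)=\infty$. Otherwise $N(G)\in\{6,7,8\}$, and some $\B_P$ is non-orientable for the positive Dirac operator on a spin $8$-manifold. Also $N(G\times H)=\min(N(G),N(H))$.

\noindent{\bf(b)} For simple $G\not\cong\SU(2)$ the value of $N(G)$ is as follows. Here $\Ss$ denotes a half-spin group, and $E_6,E_7$ are simply-connected.
\begin{center}\small\upshape
\begin{tabular}{l|l|l|l}
 & $N(G)=6$ & $N(G)=7$ & $N(G)=8$\\ \hline
$\SU(m)/\Z_k$ & $m\equiv2\ (4)$, $m/k$ odd & $m\equiv0\ (4)$, $m/k$ odd & $m$ odd or $m/k$ even\\ \hline
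$B_m$, $m\ge3$ & $\Spin(2m+1)$, & & \\
 & $\SO(2m+1)$ & & \\ \hline
$C_m$, $m\ge2$ & $\PSp(m)$, $m\not\equiv3\ (4)$ & $\Sp(m)$, $\PSp(4j+3)$ & \\ \hline
$D_m$, $m\ge4$ & $\PSO(4j)$, $\Ss(8j+4)$ & $\PSO(4j+2)$ & $\Spin(2m)$, $\SO(2m)$,\\
 & & & $\Ss(8j)$\\ \hline
exceptional & $F_4$, $E_7/\Z_2$ & & $G_2$, $E_6$, $E_6/\Z_3$,\\
 & & & $E_7$, $E_8$
\end{tabular}
\end{center}

\noindent{\bf(c)} Suppose $\pi_1(G)$ has no $2$-torsion and $G\not\cong\SU(2)^k\times\U(1)^l$. Then $N(G)=6$ if $\g$ has a simple factor $F_4$ or $B_m$, $m\ge3$. If it has none, $N(G)=7$ when $\g$ has a factor $C_m$, $m\ge2$, and $N(G)=8$ otherwise.
\end{thm}

For a general central quotient of a product, with 2-torsion in $\pi_1$, we do not decide which of $6,7,8$ occurs.

\begin{rem}{\bf(Earlier work.)} {\bf(i)} The subject begins with Donaldson's orientation of instanton moduli spaces \cite{Don}, \cite[\S5.4, \S7.1.6]{DoKr}. The closest results to Theorems \ref{thmA} and \ref{thmB} are those of \cite[\S4.2]{JTU}, for specific operators in dimensions up to 6, and we compare them with ours in \S\ref{s6}. We take several ideas from \cite{JTU}: computing monodromy by the families index theorem over a circle, combining complex structures with excision, passing to subgroups with complex normal representation, and dividing by a free circle action. Our main new point is that in the range of Theorem \ref{thmA}, {\it every\/} real symbol is stably a complex symbol plus one supported in a ball.

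\noindent{\bf(ii)} Later work concentrates on Dirac operators. Joyce and Upmeier \cite{JU1,JU2} prove orientability on spin 7-manifolds for $\SU(m)$, $\U(m)$, $\Spin(2m)$, $G_2$, $E_6$, $E_7$ and $E_8$, the case $\SU(m)$ being due to Walpuski \cite{Wal}. They disprove it for $F_4$ and for $\Sp(m)$, $\Spin(2m+1)$, $\SO(2m+1)$, $m\ge2$. On the 8-manifold $\SU(3)$ they disprove it for the groups of the first list, with $m\ge3$. So the bounds $N(G)\le7$ and $N(G)\le8$ for these two lists are theirs. Karpov \cite{Kar} extends their 8-dimensional theory to noncompact manifolds, using pushforwards in real K-theory.
\end{rem}

Section \ref{s2} computes the monodromy of $O_P$, and \S\ref{s3} proves Theorems \ref{thmA} and \ref{thmB}. The upper bounds in Theorem \ref{thmC} are proved in \S\ref{s4}, and the lower bounds in \S\ref{s5}. Section \ref{s6} gives applications. Our positive results hold for pseudo-differential operators too, while our counterexamples are all of Dirac type.

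\section{Computing the monodromy in low dimensions}
\label{s2}

\subsection{Background on real K-homology and index theory}
\label{s21}

The symbol of $D$ has a class in $KR(TX)$, as in \cite{AS5}. For open $U\subseteq X$, the Thom isomorphism and Alexander duality identify the compactly supported group $KR(TU)$ with $KO_0(U)$. Write $[D]\in KO_0(X)$ for the class of $D$. Similarly, a loop of symbols has a class in $KO_0(X)\oplus KO_1(X)$. In this notation the real index theorem for families \cite{AS5} says that twisted indices are Kronecker pairings. For example, $\ind D_V=\an{V,[D]}$. For a family over $S^1$, the component of the index in $\widetilde{KO}(S^1)=\Z_2$ is the monodromy of the determinant line.

\begin{dfn}
Let $K$ be a finite connected CW complex and $\delta\in KO_0(K)$, and set $\ind\delta=\an{1,\delta}\in\Z$. An automorphism $\gamma$ of a real vector bundle $V\to K$ has a mapping torus $V_\gamma\to K\times S^1$. Define
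\[
[\gamma]=V_\gamma-(V\times S^1)\in KO^{-1}(K)=[K,\mathrm O],\qquad
m_\delta(\gamma)=\an{[\gamma],\delta}\in\Z_2.
\]
\end{dfn}

As the space of connections is contractible, $\B_P$ {\it is orientable if and only if $m_{[D]}(\Ad\gamma)=0$ for all gauge transformations $\gamma$ of $P$.} We use three properties of $m_\delta$:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(M1)] It is invariant under homotopy and conjugation, and additive under composition and direct sum.
\item[(M2)] If $f\in KO^{-1}(K)$ is the realification $r(u)$ of some $u\in K^{-1}(K)$ then $\an{f,\delta}=0$, as it lies in $r(K^{-1}(*))=0$. So $m_\delta(\gamma)=0$ if $\gamma$ is complex linear.
\item[(M3)] $[-\mathrm{id}_V]=\eta V$, where $\eta$ generates $KO^{-1}(*)$. So $m_\delta(-\mathrm{id}_V)=\an{V,\delta}\bmod2$.
\end{itemize}

Write $z\in H^*(K\times S^1,\Z_2)$ as $z\vert_K+t\,\pd z$, where $t$ generates $H^1(S^1,\Z_2)$. Then $\pd$ is a derivation which commutes with Steenrod squares and kills squares. For $f\in KO^{-1}(K)$, define $a_i(f)\in H^i(K,\Z_2)$ by $w(f)=1+t\sum_{i\ge0}a_i(f)$. These classes are additive in $f$, and
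\begin{equation}
\textstyle\sum_ia_i([\gamma])=\pd w(V_\gamma)/w(V).
\label{eqa}
\end{equation}

We need some standard facts on the Atiyah--Hirzebruch spectral sequence for $KO_*(K)$. For $p=0,\ldots,7$ the groups $KO_{-p}=KO_{-p}(*)$ are $\Z,0,0,0,\Z,0,\Z_2,\Z_2$, and $r:K_{-p}\to KO_{-p}$ is onto for $p=4,6$. If $\dim K\le p$ with $p=6$ or 7, then $\delta\in KO_0(K)$ has a leading term $\delta_p\in H_p(K,\Z_2)$, which vanishes exactly when $\delta$ comes from the $(p-1)$-skeleton. The differential $d^3$ on $H_6(K,KO_{-6})$ is the dual of $\Sq^2$ followed by the integral Bockstein. The differential $d^2$ on $H_7(K,KO_{-7})$ is the dual of $\Sq^2$. Hence
\begin{equation}
\an{\Sq^2z,\delta_7}=0\qquad\text{for all $z\in H^5(K,\Z_2)$.}
\label{eqsq}
\end{equation}
If $n=6$ then $[D]_6=\epsilon(D)[X]$, where $\epsilon(D)\in KO_0(X,X\setminus x)=\Z_2$ depends only on the symbol of $D$ at one point.

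\subsection{A non-orientable moduli space in dimension 6}

\begin{ex}
\label{exquad}
Let $Y$ be a compact complex 3-fold with a free antiholomorphic involution $\phi$ and an invariant Hermitian metric. The antilinear involution $\beta\mapsto\overline{\phi^*\beta}$ commutes with $\bar\partial+\bar\partial^*:\Omega^{0,\rm even}(Y)\to\Omega^{0,\rm odd}(Y)$. Restricting to fixed points gives a real elliptic operator $D$ on $X=Y/\phi$, which we call the {\it real Dolbeault operator}. The real index of $D_V$ is the complex index of $\bar\partial+\bar\partial^*$ twisted by the pullback of $V\otimes\C$.

Take $Y=\{z_0^2+\cdots+z_4^2=0\}\subset\CP^4$ with complex conjugation. Then $X$ is the Grassmannian of 2-planes in $\R^5$. If $W\to X$ is the tautological bundle, $W\otimes\C$ pulls back to $\mathcal O(1)\oplus\mathcal O(-1)$, so
\[
\ind D_W=\chi(Y,\mathcal O(1))+\chi(Y,\mathcal O(-1))=5+0.
\]
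Let $P$ be the $\SO(3)$-bundle with $\Ad(P)=W\oplus\det W$, and $\gamma=(-\mathrm{id})\oplus\mathrm{id}$. Then $m_{[D]}(\gamma)=1$ by (M3), so $\B_P$ is not orientable.
\end{ex}

\subsection{Formulae for the monodromy}

\begin{thm}
\label{thmmon}
Let $f\in KO^{-1}(K)$ and $\delta\in KO_0(K)$, and write $a_i=a_i(f)$.

\noindent{\bf(a)} If $\dim K\le6$ then $\an{f,\delta}=a_0\ind\delta+\an{(a_3+a_1^3)^2,\delta_6}$.

\noindent{\bf(b)} If $\dim K\le7$ and $a_0=a_1=a_3=0$ then $\an{f,\delta}=\an{a_7,\delta_7}$.
\end{thm}

\begin{proof}
For (a), let $L$ be the real line bundle with $w_1(L)=a_1$. Since $w(\eta L)=(1+a_1+t)/(1+a_1)$, we have $a_i(\eta L)=a_1^i$. Put
\[
f'=f-a_0\eta-\eta(L-1).
\]
Then $a_0(f')=a_1(f')=0$, so $f':K\to\mathrm O$ lifts to the stable group $\Spin$, and $a_3(f')=a_3+a_1^3$. As $L-1$ is torsion in $KO(K)$, the integer $\an{L-1,\delta}$ is zero. Thus $\an{f,\delta}=a_0\ind\delta+\an{f',\delta}$.

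Pairing with the class of $\Spin\to\mathrm O$ defines $\psi:KO_0(\Spin)\to\Z_2$, with $\an{f',\delta}=\psi(f'_*\delta)$. The map $\SU\to\Spin$ is 5-connected, so it has a homotopy section over the 5-skeleton. By (M2), $\psi$ kills the classes coming from that skeleton. The map $\Spin\to K(\Z,3)$ is 7-connected, so $H^6(\Spin,\Z_2)=\Z_2$, generated by $a_3^2$. Therefore there is a universal constant $c\in\Z_2$ with
\[
\an{f',\delta}=c\,\an{a_3(f')^2,\delta_6}.
\]
In Example \ref{exquad} we have $a_0=0$ and $\an{f,\delta}=1$, so $c=1$. This proves (a), and also shows that {\it real Dolbeault operators have $\epsilon(D)=1$.}

For (b), lift $f$ to $\Spin$. By 7-connectedness, the homomorphism $y:[K,\Spin]\to H^3(K,\Z)$ is onto, and maps in its kernel are null-homotopic on the 6-skeleton $K^6$. As $y(f)$ reduces to $a_3=0$, we can write $f=2g+f''$, where $f''$ is pulled back from the wedge of 7-spheres $K/K^6$. Both sides of (b) are natural, additive and $\Z_2$-valued. So it suffices to take $K=S^7$ and $f$ a generator of $\pi_7(\mathrm O)$. Then $a_7\ne0$, as the octonionic Hopf bundle on $S^8$ has $w_8\ne0$. Pairing with $f$ is the periodicity isomorphism $\widetilde{KO}_0(S^7)=KO_{-7}\to KO_1$, and (b) follows.
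\end{proof}

On an orientable 6-manifold, every $z\in H^3(X,\Z_2)$ has $z^2=\Sq^1\Sq^2z=0$. So (a) already gives the orientability criterion in Theorem \ref{thmA}.

\section{Constructing orientations by deforming symbols}
\label{s3}

\subsection{Coherent orientations}

We use Upmeier's index calculus \cite[\S2.2]{Upm}. It assigns to each real elliptic pseudo-differential symbol $\sigma$ a $\Z_2$-graded $\Z_2$-torsor $O(\sigma)$, the orientations of the determinant of any operator with that symbol. This is functorial, is compatible with direct sums, and can be transported along homotopies of symbols. Call $\sigma$ {\it supported in\/} an open set $U$ if it is a bundle isomorphism, independent of the cotangent variable, outside a compact subset of $U$. Then $O(\sigma)$ is canonically $O(\sigma\vert_U)$.

Two symbols supported in $U$ with the same class in $KO_0(U)$ are {\it stably homotopic\/} with support in $U$, that is, homotopic after adding bundle isomorphisms. The same holds for complex symbols and $K_0(U)$.

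\begin{dfn}
\label{dfncoh}
For a real vector bundle $V\to X$, set
\[
\check O_\sigma(V)=O(\sigma\otimes V)\otimes O(\sigma\otimes V_x)^*,
\]
where $V_x$ stands for the trivial bundle with that fibre. This takes direct sums, in $V$ or in $\sigma$, to tensor products. A {\it coherent orientation\/} of $\sigma$ is a choice of $\omega(V)\in\check O_\sigma(V)$ for all $V$, preserved by all bundle isomorphisms, such that $\omega(V\oplus V')=\omega(V)\otimes\omega(V')$ and $\omega(X\times\R)$ is the tautological element. A coherent orientation of $(X,D)$ means one of the symbol $\sigma_D$ of $D$.
\end{dfn}

There are three evident ways to find elements of $\check O_\sigma(V)$.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] If $V=F_\R$ underlies a complex bundle $F$, the complex structure of $F$ gives an element $o_F$. It is preserved by all homotopies of $\sigma$.
\item[(ii)] If $\sigma$ underlies a complex symbol, its complex structure gives a coherent orientation $\omega^\C$, as in \cite[Th.~2.5]{JTU}.
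\item[(iii)] Fix an open ball about $x$. On it there is an isomorphism $V\cong V_x$ extending the identity at $x$, unique up to homotopy. If $\sigma$ is supported in the ball, this gives a coherent orientation $\omega^{\rm loc}$.
\end{itemize}
The isomorphism in (iii) may be taken complex linear when $V$ is complex, so $\omega^{\rm loc}(F_\R)=o_F$. Likewise $\omega^{\rm loc}=\omega^\C$ for a complex symbol supported in the ball.

To compare (i) and (ii), use $\sigma\otimes_\R F_\R=(\sigma\otimes_\C F)\oplus(\sigma\otimes_\C\bar F)$. The two complex structures agree on the first summand and are opposite on the second. Thus
\begin{equation}
\omega^\C(F_\R)=(-1)^{j_\sigma(\bar F)}o_F,\qquad
j_\sigma(F):=\ind_\C(\sigma\otimes_\C F)-\rk_\C F\cdot\ind_\C\sigma.
\label{eqj}
\end{equation}

\subsection{Existence of coherent orientations}

\begin{prop}
\label{propcx}
If $n\le5$, or $n=6$ and $X$ is orientable, then $KO_0(X)$ is generated by $r(K_0(X))$ and the point class $[x]$.
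\end{prop}

\begin{proof}
If $\dim K\le5$, the spectral sequence gives a natural isomorphism
\[
KO_0(K)/\Z[x]\cong H_4(K,\Z).
\]
By Thom's theorem, each class on the right is represented by a closed oriented 4-manifold $M\to K$. Such an $M$ has a $\Spinc$-structure. As $r:K_{-4}\to KO_{-4}$ is an isomorphism, the realified $\Spinc$ Dirac class maps to $\pm[M]$. This proves the claim for all such $K$.

Let $X$ be an orientable 6-manifold and $\delta\in KO_0(X)$. If $\delta_6=0$, apply the above to the 5-skeleton. If $\delta_6=[X]$ then $d^3[X]=0$. By the Wu formula $d^3[X]$ is Poincar\'e dual to $W_3(X)$, so $X$ is $\Spinc$. Since $r:K_{-6}\to KO_{-6}$ is onto, subtracting a realified $\Spinc$ Dirac class from $\delta$ reduces us to the case $\delta_6=0$.
\end{proof}

\begin{dfn}
\label{dfncon}
For $X$ as in Proposition \ref{propcx}, choose $\xi\in K_0(X)$ with $[D]-r(\xi)\in\Z[x]$. Choose a complex symbol $\sigma'$ of class $\xi$, a real symbol $\sigma''$ supported in the ball, and a stable homotopy from $\sigma'\oplus\sigma''$ to $\sigma_D$. Transporting $\omega^\C\otimes\omega^{\rm loc}$ along this homotopy gives a coherent orientation $\omega$ of $(X,D)$.
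\end{dfn}

By \eqref{eqj}, every complex bundle $F$ has
\begin{equation}
\omega(F_\R)=(-1)^{j_{\sigma'}(\bar F)}o_F,\qquad i(F_\R)=2j_{\sigma'}(F)+2j_{\sigma'}(\bar F).
\label{eqF}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
Coherent orientations exist by Definition \ref{dfncon}. The ratio of two is a homomorphism $KO(X)\to\{\pm1\}$ which kills trivial bundles, and every such homomorphism occurs. Taking $V=\Ad(P)$, the element $\omega(V)$ is gauge-invariant, so it identifies $O_P$ with $O(\sigma_D\otimes\Ad(P)_x)$. This is the right hand side of \eqref{eqA}, on which a gauge transformation $\gamma$ acts by the sign of $\det(\Ad\gamma_x)^{\ind D}$.
\end{proof}

\subsection{Dependence on choices}

\begin{lem}
\label{lemind}
If $n\le4$ and $V$ is orientable, then $\omega(V)$ in Definition \ref{dfncon} depends only on the image of $\xi$ in $K_0(X)/\Z[x]$.
\end{lem}

\begin{proof}
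Take two sets of choices. A complex symbol supported in the ball can be moved between $\sigma'$ and $\sigma''$ without changing $\omega$, so we may suppose the two classes $\xi$ are equal. Then the two symbols $\sigma'$ are stably homotopic through complex symbols. The two symbols $\sigma''$ have equal index, so they are stably homotopic with support in the ball. These homotopies preserve $\omega^\C$ and $\omega^{\rm loc}$.

Thus the two versions of $\omega(V)$ differ by the monodromy of $\check O_\sigma(V)$ around a loop of symbols. This is $\an{V-\rk V,\zeta}$ for some $\zeta\in KO_1(X)$. As $KO_{1-p}=0$ for $p=2,3,4$, the class $\zeta$ comes from the 1-skeleton, on which $V$ is trivial. So the pairing is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We work with orientable $V$. For these $\Or(V_x)$, and so $\check O_\sigma(V)$, is canonically independent of $x$. For $V=\Ad(P)$ with $G$ connected we have $\Or(V_x)=\Or(\g)$, so $\omega(V)$ is an n-orientation.

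For (a), suppose $w_2(V)=0$. As $B\SU\to B\Spin$ is 6-connected, $V$ is stably isomorphic to some $F_\R$ with $c_1(F)=0$. Since $n\le5$, the bundles $F$ and $\bar F$ have the same Chern character. Hence \eqref{eqF} gives
\[
\omega(V)=(-1)^{i(V)/4}o_F.
\]
The right hand side does not involve the choices in Definition \ref{dfncon}, and the left hand side does not involve $F$, so $\omega(V)$ is canonical. It follows that on orientable bundles the ratio of two such $\omega$ factors through the homomorphism $w_2$. It extends to a linear functional $h$ on $H^2(X,\Z_2)$.

In (b) we have $KO_0(X)/\Z[x]=H_4(X,\Z)=0$. Take $\xi=0$ and use Lemma \ref{lemind}.

In (c), let $\xi_\s\in K_0(X)$ be the class of the $\Spinc$ Dirac operator. Then $r(\xi_\s)$ is a generator of $KO_0(X)/\Z[x]\cong\Z$, independent of $\s$. Define $\kappa$ by $[D]\equiv\kappa\,r(\xi_\s)$ modulo $\Z[x]$. The index theorem gives $i(V)=2\kappa\int_Xp_1(V)$. Define $\omega_\s$ by taking $\xi=\kappa\xi_\s$ in Lemma \ref{lemind}.

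To prove \eqref{eqB}, let $\Sigma\ni x$ be a connected oriented surface dual to $c_1(L)$, with a tubular neighbourhood $U$ containing the ball. The class $\kappa(\xi_{\s\otimes L}-\xi_\s)=\kappa\xi_\s\cdot(L-1)$ is represented by a complex symbol $\tau$ supported in $U$. Since $KO_0(U)=\Z[x]$, the real symbol underlying $\tau$ is stably homotopic, with support in $U$, to one supported in the ball. Using $\sigma'\oplus\tau$ to define $\omega_{\s\otimes L}$, we see that $\omega_{\s\otimes L}(V)/\omega_\s(V)$ is the ratio in $\check O_\tau(V)$ of $\omega^\C$ to the transport of $\omega^{\rm loc}$.

Both can be computed on $U$, where $V$ is stably $M_\R$ for a complex line bundle $M$. The second is then $o_M$. By \eqref{eqj} the ratio is $(-1)^{j_\tau(\bar M)}$, and
\[
j_\tau(\bar M)=-\kappa\textstyle\int_\Sigma c_1(M)\equiv\kappa\int_Xc_1(L)\,w_2(V)\pmod 2.\qedhere
\]
\end{proof}

\section{Non-orientable moduli spaces for compact groups}
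\label{s4}

In \S\ref{s4}--\S\ref{s5} all Lie groups are compact and connected. Let $T\subseteq G$ be a maximal torus with cocharacter lattice $\Lambda$. For $\mu,\nu\in\Lambda$, set
\[
B(\mu,\nu)=\textstyle\sum_{\alpha>0}\alpha(\mu)\alpha(\nu),
\]
summed over positive roots. For simple $G$ this is $h^\vee(\mu,\nu)$, where $h^\vee$ is the dual Coxeter number and the invariant inner product $(\,,\,)$ gives short coroots square 2. We say that $g\in N_G(T)$ {\it inverts\/} $\mu$ if $g\mu(z)g^{-1}=\mu(z)^{-1}$ for all $z\in\U(1)$.

Adapting a term from \cite{JU2}, call $H\to G$ {\it of complex type\/} if $\g$ is the sum of $\mathfrak h$, a trivial representation and a complex representation of $H$. By (M1)--(M2), extending the structure group along such a map preserves monodromy. Examples are coverings, inclusions of Levi subgroups (centralizers of tori) or of their derived groups, and $G_2\subset\SO(8)$, for which $\mathfrak{so}(8)=\g_2\oplus(\R^7\otimes\C)$.

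\subsection{Examples in dimension 6}

\begin{prop}
\label{prop6}
If some $g\in N_G(T)$ inverts both $\mu$ and $\nu$, and $B(\mu,\nu)$ is odd, then $N(G)=6$.
\end{prop}

\begin{proof}
Let $\U(1)\rtimes\Z$ act on $S^5\times\U(1)\times\R$, with $\U(1)$ acting by scalars on $S^5\subset\C^3$, and $1\in\Z$ by $(v,z,\theta)\mapsto(\bar v,\bar z,\theta+1)$. The quotient $X$ is a $\CP^2$-bundle over the Klein bottle. It is also the quotient of the product of $\CP^2$ and an elliptic curve by a free antiholomorphic involution. Let $D$ be its real Dolbeault operator, so that $[D]_6=[X]$. The homomorphism $\U(1)\rtimes\Z\to G$ given by $\mu$ and $g$ defines a $G$-bundle $P\to X$. The equivariant map $(v,z,\theta)\mapsto\nu(z)$ defines a gauge transformation $\gamma$.

Decompose $\g$ under $(\mu,\nu):\U(1)^2\to T$. Each nontrivial isotypic summand has a complex structure for which $\U(1)^2$ acts by a character $(k,l)$ and $g$ acts antilinearly. We may deform $g$ through antilinear automorphisms to conjugation in a basis. Thus $m_{[D]}(\Ad\gamma)$ is a sum over $\alpha>0$ of contributions $m_{[D]}(\rho^l)$, with $(k,l)=(\alpha(\mu),\alpha(\nu))$. Here $\rho$ is multiplication by $z$ on the plane bundle $W\to X$ associated to $\C$, with $\U(1)$ acting by weight $k$ and $1\in\Z$ by conjugation.

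We have $w(W_\rho)=1+w_1+e+ts$. The class $w_1$ is pulled back from $\R/\Z$, so $w_1^2=0$. The class $e$ restricts to $k$ times the generator on $\CP^2$. The class $s$ is pulled back from the Klein bottle and is nonzero on the $z$-circle, so $s^2$ is dual to a fibre $\CP^2$ and $s^3=0$. By \eqref{eqa}, $a_0=0$, $a_1=s$ and $a_3=se$. Theorem \ref{thmmon}(a) gives $m_{[D]}(\rho)=\int_Xs^2e^2=k\bmod2$. So $m_{[D]}(\Ad\gamma)=B(\mu,\nu)\bmod 2$. Finally, $N(G)\ge6$ by Theorem \ref{thmA}.
\end{proof}

\begin{ex}
\label{ex6}
Proposition \ref{prop6} covers the column $N(G)=6$ of Theorem \ref{thmC}(b). We use standard coordinates, with $\varsigma=\frac12(1,\ldots,1)$. In the first line below, the Weyl element reversing the coordinates inverts $\mu$. In the others, $-1$ lies in the Weyl group.
\begin{center}\small
\begin{tabular}{l|l|l}
$G$ & $\mu,\nu$ & $B(\mu,\nu)$\\ \hline
$\SU(m)/\Z_k$, $m\equiv2\ (4)$, $k$ even & $\mu=\nu=\frac12(1,\ldots,1,-1,\ldots,-1)$ & $(m/2)^2$\\
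type $B_m$, $m\ge3$ & coroots of adjacent long simple roots & $-(2m-1)$\\
$F_4$ & coroots of adjacent long simple roots & $-9$\\
$\PSp(m)$, $m$ even & $\mu=\varsigma$, $\nu=e_1$ & $m+1$\\
$\PSp(m)$, $m\equiv1\ (4)$ & $\mu=\nu=\varsigma$ & $m(m+1)/2$\\
$\PSO(4j)$ & $\mu=\varsigma$, $\nu=e_1$ & $2j-1$\\
$\Ss(8j+4)$ & $\mu=\nu=\varsigma$ & $(2j+1)(4j+1)$\\
$E_7/\Z_2$ & $\mu=\nu$ minuscule & $27$
\end{tabular}
\end{center}
\end{ex}

\subsection{Examples in dimension 7}

Let $\Gamma\subset\SU(2)$ be the normalizer of the maximal torus $\U(1)$, and set $X_7=S^7\times_\Gamma\U(1)$, where $\Gamma$ acts on $\U(1)$ by conjugation. This is a variant of the manifold used for $\Sp(2)$ in \cite[\S2.4]{JU1}. It fibres over $S^4=S^7/\SU(2)$, and its tangent bundle is the pullback of $TS^4\oplus\Ad(S^7)$. So $X_7$ is spin. Let $D$ be its real Dirac operator.

\begin{prop}
\label{prop7}
Suppose $g\in N_G(T)$ inverts $\mu$ and $\nu$, and $g^2=\mu(-1)$. Then some $G$-bundle on $X_7$ has a gauge transformation $\gamma$ with
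\begin{equation}
m_{[D]}(\Ad\gamma)=\sum_{\alpha>0}\alpha(\nu)\,\frac{\alpha(\mu)^3-\alpha(\mu)}{6}\mod2.
\label{eq7}
\end{equation}
\end{prop}

\begin{proof}
The pair $\mu,g$ defines a homomorphism $\Gamma\to G$, and so a $G$-bundle on $X_7$. The equivariant map $(v,z)\mapsto\nu(z)$ on $S^7\times\U(1)$ defines $\gamma$. As $D$ is self-adjoint, the monodromy is the parity of the spectral flow. By \cite{APS}, this is the parity of the Dirac index on $X_7\times S^1$ twisted by the mapping torus of $\Ad\gamma$.

That index is half the index on the double cover $\CP^3\times\U(1)\times S^1$. There the bundle reduces to $T$, with Chern class $\mu h+\nu\varpi$, for generators $h$ of $H^2(\CP^3,\Z)$ and $\varpi$ of $H^2(\U(1)\times S^1,\Z)$. Since $\int_{\CP^3}\hat A\,e^{kh}=(k^3-k)/6$, the roots $\alpha$ and $-\alpha$ each contribute the summand in \eqref{eq7}, up to an overall sign.
\end{proof}

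\begin{ex}
\label{ex7}
Put $J=\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$ and $S=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. In each case below $\vert\alpha(\mu)\vert\le2$ for all $\alpha$. So \eqref{eq7} is the sum of $\alpha(\nu)$ over the roots with $\alpha(\mu)=2$, and this sum is odd.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] For $\SU(m)/\Z_k$ with $m$ even and $m/k$ odd, take $\mu=e_1-e_2$, $\nu=\frac12(1,-1,\ldots,1,-1)$ and $g=\zeta\diag(J,S,\ldots,S)$, where $\zeta^k=(-1)^{m/2-1}$. Then $\det g=1$ and $\zeta^2\in\Z_k$. The sum is 1. This includes $\SO(3)$.
\item[(ii)] For $\Sp(m)$ or $\PSp(m)$ with $m\ge2$, take $\mu=e_1+e_2$, $\nu=e_1$ and $g=\diag(\mathbf j,\mathbf j,1,\ldots,1)$, for the quaternion $\mathbf j$. The sum is 3.
\item[(iii)] For $\PSO(2m)$ with $m\ge3$, take $\mu=e_1+e_2$, $\nu=e_1$ and $g=\diag(S,S,J,\ldots,J)$. The sum is 1.
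\end{itemize}
Hence $N(G)\le7$ for every group in the column $N(G)=7$.
\end{ex}

\subsection{Examples in dimension 8, and the proof of Theorem \ref{thmC}(a)}

\begin{proof}[Proof of Theorem \ref{thmC}(a)]
The formula for $N(G\times H)$ follows from (M1), and tori have $N=\infty$ as their adjoint action is trivial.

For $\SU(2)=\Sp(1)$, the bundle $\R\oplus\Ad(P)$ is a bundle of quaternion algebras, and a gauge transformation $\gamma$ is a unit section of it. Write $L_\gamma$ for left multiplication and $C$ for quaternionic conjugation. Then $CL_\gamma C^{-1}$ is right multiplication by $\gamma^{-1}$, so
\[
\mathrm{id}\oplus\Ad\gamma=L_\gamma\circ CL_\gamma C^{-1}.
\]
By (M1), $m_\delta(\Ad\gamma)=2m_\delta(L_\gamma)=0$. Hence $N(\SU(2)^k\times\U(1)^l)=\infty$.

Next let $T^2\subset\U(2)$ be the diagonal torus, and $X_8=S^7\times_\Gamma T^2$. The $\U(2)$-bundle on $X_8$ associated to $\Gamma\subset\U(2)$ has a tautological gauge transformation. The centre $\U(1)\subset T^2$ acts freely on $X_8$ with quotient $X_7$. Up to a trivial summand, the adjoint bundle and its automorphism are pulled back from those for $\SO(3)$ in Example \ref{ex7}(i).

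Give $X_8$ the pulled back spin structure and an invariant metric. On $\U(1)$-invariant sections its positive Dirac operator has the symbol of the Dirac operator of $X_7$. The remaining isotypic summands of the twisted kernel and cokernel are complex, as in \cite[\S2.2.6]{JTU}. So the monodromy on $X_8$ equals that on $X_7$, which is 1.

Now take any $G$. Suppose $\alpha(\nu)=1$ for some root $\alpha$ and $\nu\in\Lambda$. The root homomorphism $\SU(2)\to G$ extends to $\U(2)=\SU(2)\rtimes\U(1)$ by $\diag(z,1)\mapsto\nu(z)$. Its image lies in the Levi subgroup with roots $\pm\alpha$. So as a $\U(2)$-representation, $\g$ is the sum of $\mathfrak{su}(2)$, a trivial representation and a complex one. The induced $G$-bundle on $X_8$ therefore has $\B_P$ non-orientable, and $6\le N(G)\le8$.

Otherwise $\alpha(\Lambda)=2\Z$ for every root $\alpha$. Then no Cartan integer is $-1$, so the Dynkin diagram has no edges. If $\alpha_1,\ldots,\alpha_k$ are the positive roots, then $\Lambda=\bigoplus_i\Z\alpha_i^\vee\oplus\bigcap_i\ker\alpha_i$. This is the root datum of $\SU(2)^k\times\U(1)^l$.
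\end{proof}

\section{Orientability in dimensions 6 and 7}
\label{s5}

\subsection{Reduction to characteristic classes}

Call $G$ {\it $p$-good\/} if $m_\delta(\Ad\gamma)=0$ for all finite connected complexes $K$ with $\dim K\le p$, all $\delta\in KO_0(K)$, and all automorphisms $\gamma$ of $G$-bundles on $K$. This implies $N(G)>p$. We identify classes in $H^*(BG,\Z_2)$ with their pullbacks to $K\times S^1$ under the classifying map of the mapping torus of $\gamma$.

\begin{lem}
\label{lemgood}
{\bf(a)} If $H\to G$ is of complex type and $G$ is $p$-good, so is $H$.

\noindent{\bf(b)} If $H\to G$ is a covering of odd degree and $H$ is $p$-good, so is $G$.
\end{lem}

\begin{proof}
Part (a) holds since the monodromy is preserved. For (b), let $Z$ be the kernel, and let $K,\delta,P,\gamma$ be given for $G$. The pullback $K'\to K$ of $BH\to BG$ has fibre $BZ$, so it induces an isomorphism on 2-local homology, and hence on 2-local Atiyah--Hirzebruch spectral sequences. Thus an odd multiple of $\delta$ comes from a finite connected complex $K''\to K'$ of dimension at most $p$. Over $K''$ the bundle $P$ lifts to $H$. The obstruction to lifting $\gamma$ lies in $H^1(K'',Z)$ and is additive, so $\gamma^{\vert Z\vert}$ lifts. Therefore an odd multiple of $m_\delta(\Ad\gamma)$ is zero.
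\end{proof}

Now let $G$ be simple with $\pi_1(G)=\Z_k$, where $k\ge2$ is a power of 2, and with universal cover $\tilde G$. We use the Serre spectral sequence of
\begin{equation}
B\tilde G\longrightarrow BG\longrightarrow K(\Z_k,2).
\label{eqfib}
\end{equation}
In degrees up to 8, the mod 2 cohomology of the base is polynomial on $c$, $b$ and $\Sq^2b$, where $c$ has degree 2, and $b$ has degree 3 with $\Sq^1b=0$. Here $\Sq^1c=b$ if $k=2$, and $\Sq^1c=0$ if $k\ge4$. Also $H^5(K(\Z_k,2),\Z)=\Z_{2k}$. The fibre is 3-connected, and $H^4(B\tilde G,\Z)$ is generated by the class $\iota$ whose restriction to the torus is the quadratic form $\frac12(\mu,\mu)$.

Write $w_i\in H^i(BG,\Z_2)$ for the Stiefel--Whitney classes of the adjoint bundle. The value of $w_2$ on $[\mu]\in\pi_1(G)$ is $\sum_{\alpha>0}\alpha(\mu)\equiv B(\mu,\mu)$.

\begin{lem}
\label{lemw}
Suppose $h^\vee$ is even. If $w_3=0$ then $G$ is $6$-good. If $w_2=0$ and $\dim K\le7$ then $m_\delta(\Ad\gamma)=\an{\pd w_8,\delta_7}$.
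\end{lem}

\begin{proof}
On $B\tilde G$ the class $w_4$ is the reduction of $\frac12p_1=h^\vee\iota$, which is zero. So $w_4$ is a multiple of $c^2$, and $\pd w_4=0$. By \eqref{eqa}, $a_0=0$, $a_1=\pd w_2$ and $a_3=w_2a_1$. If $w_3=0$ then $a_1^2=\Sq^1\pd w_2=\pd w_3=0$, so $(a_3+a_1^3)^2=0$, and Theorem \ref{thmmon}(a) applies. If $w_2=0$ then $w_3=0$ too, so \eqref{eqa} gives $a_1=a_3=0$ and $a_7=\pd w_8$. Now use Theorem \ref{thmmon}(b).
\end{proof}

\begin{cor}
\label{cor6}
Every group in the column $N(G)=7$ is $6$-good.
\end{cor}

\begin{proof}
By Lemma \ref{lemgood} it is enough to treat $\SU(m)/\Z_k$ for $k\ge4$ a power of 2, $\PSO(4j+2)$ and $\PSp(4j+3)$, as $\Sp(m)\to\PSp(4j+3)$ is of complex type for $m\le4j+3$. All three have $h^\vee$ even. In the first two, $w_3=\Sq^1w_2=0$ since $\Sq^1c=0$. In the third, $w_2=0$ since $B(\varsigma,\varsigma)=(4j+3)(2j+2)$. Apply Lemma \ref{lemw}.
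\end{proof}

\subsection{Vanishing of the obstruction in dimension 7}

Call $z\in H^8(BG,\Z_2)$ {\it negligible\/} if $\an{\pd z,\delta_7}=0$ whenever $\dim K\le7$. Squares are negligible. By \eqref{eqsq}, so are classes in the image of $\Sq^2$. So is $b\Sq^2b$, since $\pd(b\Sq^2b)=\Sq^2(b\,\pd b)$.

\begin{prop}
\label{prop8}
The following groups are $7$-good: $E_8$, $\SO(2m)$ for $m\ge3$, $\Ss(8j)$, and $\SU(m)/\Z_k$ where $k\ge2$ is a power of $2$ and $m/(2k)$ is an odd integer.
\end{prop}

\begin{proof}
For $E_8$ we use, as in \cite{JU2}, that $BE_8\to K(\Z,4)$ is 15-connected. Since $h^\vee=30$ we have $w_1=\cdots=w_4=0$, so $m_\delta(\Ad\gamma)=\an{\pd w_8,\delta_7}$ by Theorem \ref{thmmon}(b). The group $H^8(BE_8,\Z_2)$ is spanned by the square $\iota^2$, so $w_8$ is negligible.

In the other three cases $h^\vee$ is even, and $\pi_1(G)=\Z_k$ is generated by a minuscule cocharacter $\mu$. This is $e_1$, $\varsigma$, or the $(m/k)^{\rm th}$ fundamental coweight, and $B(\mu,\mu)$ is $2m-2$, $2j(4j-1)$ or $(m/k)(m-m/k)$. These are even, so $w_2=0$. By Lemma \ref{lemw} we must show $w_8$ is negligible.

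\smallskip\noindent{\bf Step 1.} {\it The class $\iota$ mod $2$ extends to some $u\in H^4(BG,\Z_2)$, with $\Sq^1u=cb$ if $k\ge4$.}

Let $\tau\in\Z_{2k}$ be the integral transgression of $\iota$ in \eqref{eqfib}. Its order is the least $\ell>0$ such that $\ell\iota$ extends to $BG$. In the three cases, the classes $p_1(\R^{2m})$, $\frac12p_1(\g)$ and $c_2(\Lambda^k\C^m)$ restrict, up to sign, to $2\iota$, $(8j-2)\iota$ and $\binom{m-2}{k-1}\iota$. Each coefficient is an odd multiple of $k$, the last by Kummer's theorem. So $\ell$ divides $k$. Hence $\tau$ is even, and $\iota$ extends mod 2.

If $k\ge4$ we are in the unitary case, and $\frac12(\mu,\mu)=m(k-1)/(2k^2)$ has denominator $k$. An extension of $\ell\iota$ is an integral quadratic form on $\Lambda$, so $\ell=k$. Thus $H^5(BG,\Z)=\Z_{2k}/\an{\tau}=\Z_2$. Its generator is the Bockstein of some $u\in H^4(BG,\Z_2)$, and has nonzero reduction $\Sq^1u$. This reduction comes from a class on the base killed by $\Sq^1$. As $\Sq^1\Sq^2b=b^2$, that class is $cb$. Since $\Sq^1u\ne0$ we have $u\notin\{0,c^2\}$, so $u$ restricts to $\iota$.

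\smallskip\noindent{\bf Step 2.} {\it Every degree $8$ class from the base is negligible.}

These classes are spanned by $c^4$, $b\Sq^2b$ and $cb^2$, and only the last needs an argument. If $k=2$ then $cb^2=c^4+\Sq^2(c^3)$. If $k\ge4$ then
\[
\Sq^2\Sq^2u=\Sq^3\Sq^1u=\Sq^1(c^2b+c\Sq^2b)=cb^2.
\]

\smallskip\noindent{\bf Step 3.} {\it On $B\tilde G$ the class $w_8$ is a multiple of $\iota^2$.}

Write the $p^{\rm th}$ elementary symmetric function of the $x_i+x_j$, $1\le i<j\le q$, as a polynomial in the elementary symmetric functions of $x_1,\ldots,x_q$. Comparing $p^{\rm th}$ power sums modulo decomposables shows that the $p^{\rm th}$ one has coefficient $q-2^{p-1}$. For $\SU(m)$ take $(p,q)=(4,m)$ and Chern roots $x_i$. For $\Spin(2m)$ take $(p,q)=(8,2m)$ and Stiefel--Whitney roots $x_i$. The coefficient is even in both cases, and the only decomposable monomial that survives on $B\tilde G$ is $\iota^2$.

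\smallskip\noindent{\bf Step 4.} {\it The class $w_8$ is negligible.}

For these groups $H^5(B\tilde G,\Z_2)=0$, and $H^6(B\tilde G,\Z_2)$ is spanned by $\Sq^2\iota$. By Step 3 and the spectral sequence, $w_8$ is a combination of $u^2$, $c\Sq^2u$, $c^2u$ and classes from the base. In
\[
\Sq^2(cu)=c^2u+\Sq^1c\,\Sq^1u+c\Sq^2u
\]
the middle term comes from the base, as all of $H^5(BG,\Z_2)$ does. So by Step 2, $w_8+\varepsilon c^2u$ is negligible for some $\varepsilon\in\Z_2$.

To find $\varepsilon$, choose a root $\alpha$ with $\alpha(\mu)=1$, and put $\nu=\alpha^\vee$. Let $K=\CP^3\times\U(1)$, and let $\delta\in KO_8(K)=KO_0(K)$ be $\eta$ times a spin fundamental class, so $\delta_7=[K]$. Take the $T$-bundle with Chern class $\mu h$, and the gauge transformation $\nu(z)$. Its monodromy is zero by (M2).

On $BT$ the class $u$ is a Weyl-invariant quadratic form $\Lambda\to\Z_2$, with $u(\nu)=1$. Reflection in $\alpha$ gives $u(\mu-\nu)=u(\mu)$, so the polarization of $u$ has value 1 on $(\mu,\nu)$. On $K\times S^1$ we thus have $c=h$ and $u=u(\mu)h^2+h\varpi$, and $\an{\pd(c^2u),\delta_7}=1$. Hence $\varepsilon=0$.
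\end{proof}

\subsection{Proof of Theorem \ref{thmC}(b),(c)}

\begin{proof}
For (b), the column $N(G)=6$ is Example \ref{ex6}, and the column $N(G)=7$ follows from Example \ref{ex7} and Corollary \ref{cor6}. Each group in the last column has an odd covering with a map of complex type to a group in Proposition \ref{prop8}. For this, use coverings, $\SU(m)\subset\SO(2m)$, $G_2\subset\SO(8)$ and $E_6,E_7\subset E_8$. So these groups are 7-good by Lemma \ref{lemgood}, and $N(G)=8$ by (a).

For (c), each simply-connected simple factor maps to $G$ by a map of complex type. With (a) and (b) this gives the upper bounds. For the lower bounds, Lemma \ref{lemgood}(b) lets us suppose $\pi_1(G)$ is torsion-free, so that $H^3(BG,\Z)=0$. The monodromy is the sum of those of the simple adjoint quotients $G'$ of $G$. If $L\to G'$ is a central extension by a torus, then $BG\to BG'$ lifts to $BL$, as the obstruction lies in a sum of copies of $H^3(BG,\Z)$. So it suffices to find such an $L$ which is 7-good in types $A$, $D$, $E$, $G_2$, and 6-good in type $C$.

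Take $L=G_2$ in type $G_2$. Otherwise take a Levi subgroup: $\U(m)\subset\SU(m+1)$, or one of type $D_m$ in $\Ss(8j)$ with $4j>m$, of type $E_r$ in $E_8$, or of type $C_m$ in $\PSp(4j+3)$ with $4j+3\ge m$. In each case the cocharacter lattice of $L$ maps onto the coweight lattice of $G'$, so $L\to G'$ has connected kernel. Lemma \ref{lemgood}(a) completes the proof.
\end{proof}

\section{Applications to moduli spaces in gauge theory}
\label{s6}

For each equation below, \cite[\S4]{JTU} gives an operator $D$ such that orientations of $\B_P$ pull back to orientations of the moduli space of irreducible solutions, regarded as a derived manifold where necessary.

\subsection{Flat connections on non-orientable surfaces}

Theorem \ref{thmB}(b) gives:

\begin{cor}
Let $X$ be a compact non-orientable surface and $G$ a connected Lie group. Orientations of $\det D$ and $\g$ determine orientations of the moduli spaces of flat connections on all $G$-bundles over $X$.
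\end{cor}

This is proved in \cite[Th.~4.3]{JTU} for $G$ simply-connected or $\U(m)$, together with orientability for $\SO(3)$. See also Ho, Liu and Ramras \cite{HLR} for orientability results for unitary groups on such surfaces.

\subsection{Instantons and the Kapustin--Witten equations}

Let $X$ be an oriented Riemannian 4-manifold. The instanton operator $\mathrm d+\mathrm d_+^*$ has index $1-b^1+b^2_+$, and has $\kappa=1$ since its symbol is locally that of $\bar\partial+\bar\partial^*$. The Kapustin--Witten operator is the sum of the instanton operators for the two orientations of $X$, so it has $\kappa=0$. Theorems \ref{thmA} and \ref{thmB}(c) give:

\begin{cor}
{\bf(a)} For the instanton operator and any Lie group $G$, the stack $\B_P$ is non-orientable exactly when $1-b^1+b^2_+$ is odd and some gauge transformation reverses the orientation of $\Ad(P)_x$.

\noindent{\bf(b)} For any connected Lie group $G$, orientations of $\det D$ and $\g$ determine orientations of all Kapustin--Witten moduli spaces, with no $\Spinc$-structure.
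\end{cor}

In \cite[Th.~4.6, 4.7, 4.9]{JTU} the group is connected, and a $\Spinc$-structure is required unless $G$ is simply-connected or unitary. Equation \eqref{eqB} is analogous to Donaldson's formula for a change of integral lift of $w_2$, \cite{Don}.

\begin{ex}
For instantons some extra data is necessary. Take $X=\CP^2$, with $\s$ induced by the complex structure, and the $\SO(3)$-bundle with $\Ad(P)=\mathcal O(1)_\R\oplus\R$. Complex conjugation preserves $D$, lifts to $P$, and takes $\s$ to $\s\otimes\mathcal O(-3)$. By \eqref{eqB} it reverses n-orientations of $\B_P$.

The same sign occurs for the $\U(2)$-bundle $\mathcal O(1)\oplus\mathcal O$. When $\s$ comes from an almost complex structure, $\omega_\s$ is the n-orientation of \cite[Th.~4.6(a),(b)]{JTU}, which therefore depends on $\s$ for $\U(2)$. So the unitary case of \cite[Th.~4.6(c)]{JTU} should be read as a statement about the n-orientation induced from $\SU(m+1)$.
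\end{ex}

\subsection{The Haydys--Witten equations}

\begin{cor}
Let $X$ be a compact Riemannian $5$-manifold with a unit $4$-form, and $G$ any Lie group. Then all Haydys--Witten moduli spaces on $X$ are orientable, and are oriented by a coherent orientation and an orientation of $\det D$. If $X$ is oriented, they have canonical orientations with no choices at all.
\end{cor}

\begin{proof}
As $\ind D=0$, the first part follows from Theorem \ref{thmA}. If $X$ is oriented, the Hodge dual $e_5$ of the 4-form is a global unit 1-form. In the notation of \cite[\S4.2.7]{JTU}, wedging with $e_5$ identifies both $E_0$ and $E_1$ with $(\Lambda^0\oplus\Lambda^2_+)\oplus\Lambda^1_0$. Omitting the factor $i$, the symbol of $D$ at $v+\tau e_5$, $v\in\Lambda^1_0$, is
\[
\begin{pmatrix}\tau&-s(v)^T\\ s(v)&\tau\end{pmatrix},\qquad s(v)(f,\beta)=fv-\iota_v\beta.
\]
Changing the sign of the first row makes this symmetric. With that identification of $E_0$ and $E_1$, each $D_{\Ad(P)}$ is skew-adjoint up to terms of order zero. So $D_{\Ad(P)}+\lambda$ is invertible for all $\lambda\gg0$, locally uniformly in the connection. Transporting its tautological orientation back to $\lambda=0$ trivializes $O_P$ gauge-invariantly.
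\end{proof}

The corresponding result in \cite[Th.~4.11]{JTU} requires $G$ to be connected and simply-connected.

\end{document}
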